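# Rapidly oscillating potentials in the plane: exact asymptotics of the bound state and comparison of the whole negative spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drouot proved that $-\Delta+W(x,x/\varepsilon)$ on $\mathbb R^2$ has a unique negative eigenvalue $E$ for small $\varepsilon$, when $W$ is smooth, compactly supported and of mean zero in the fast variable. He found the leading term of $\log|E|$. We give a complete asymptotic expansion of $E$ itself, with explicit prefactor. We then compare all negative eigenvalues with those of the effective operator, for long-range potentials and amplitudes up to $o(\varepsilon^{-2}/|\log\varepsilon|)$. This yields a necessary and sufficient decay condition for uniqueness, and the amplitude at which uniqueness ends. Finally, for compactly supported $W$ with one derivative, we determine exactly when Drouot's formula holds.

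## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and
$$W(x,y)=\sum_{k\in\mathbb Z^2\setminus 0}W_k(x)e^{ik\cdot y},\qquad W_{-k}=\overline{W_k},\qquad W\not\equiv0 .$$
For $\varepsilon,g>0$ put
$$V_\varepsilon(x)=W(x,x/\varepsilon),\qquad H=-\Delta+gV_\varepsilon\ \text{ on }L^2(\mathbb R^2),\qquad t=g\varepsilon,$$
$$\Lambda=\sum_k\frac{|W_k|^2}{|k|^2},\qquad a_0=\int_{\mathbb R^2}\Lambda\in(0,\infty].$$
All our potentials are bounded and tend to $0$ at infinity. Let $E_1\le E_2\le\dots$ be the negative eigenvalues of $H$ with multiplicity, continued by zeros if there are finitely many. Let $\mu_j(s)$ be the same numbers for $-\Delta-s\Lambda$. Euler's constant is $\gamma$.

### 1.1 Known results

The best result we know on this problem is Drouot's theorem [1], which settled a conjecture of Duchêne, Vukićević and Weinstein [2]. For $W\in C_c^\infty(\mathbb R^2\times\mathbb T^2)$, $g=1$ and small $\varepsilon$, there is exactly one negative eigenvalue, and
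$$E_1=-\exp\Big(-\frac{4\pi}{\varepsilon^2a_0+o(\varepsilon^2)}\Big).\tag{1}$$
Drouot notes that it suffices to have $W_k\in C^3$, supported in a fixed disc, under a summability condition that includes $\sum_k(\|W_k\|_\infty+|k|^{-2}\|W_k\|_{C^2})<\infty$. Formula (1) determines $E_1$ only up to a factor $e^{o(\varepsilon^{-2})}$.

The related literature treats other regimes.

* Dimension one is treated in [2, 3], and odd dimensions in [4].
* Weak coupling in the plane goes back to Simon [5]. Gadyl'shin [6] obtained complete expansions for localized perturbations that are small as maps $H^2\to L^2$, which $V_\varepsilon$ is not. Leading-order asymptotics for a small multiple of a fixed integrable potential are in [7, 8].
* The scaling $g=1/\varepsilon$ belongs to classical homogenization. See [9] for expansions of eigenvalues that converge to isolated eigenvalues of the limit operator, and [10, 11] for bounded domains and periodic problems. Larger amplitudes are studied in [12] in dimension one, and in [13] for $g=\varepsilon^{-2}$.
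* For a fixed potential oscillating at infinity, Raikov [14] and Read [15] study the accumulation of eigenvalues at $0$.

### 1.2 New results

Write $\langle f\rangle$ for the mean over $y\in\mathbb T^2$, and let $A=\sum_k|k|^{-2}W_ke^{ik\cdot y}$.

**Theorem 1 (complete expansion).** *Let $W\in C_c^\infty(\mathbb R^2\times\mathbb T^2)$. There are $t_0>0$ and real numbers $c_{ij}$, $i,j\ge0$, with the following properties. For $0<\varepsilon\le t\le t_0$, the operator $H$ has exactly one negative eigenvalue. For each $N\ge1$, as $t\to0$, uniformly in $\varepsilon\le t$,*
$$E_1=-4e^{-2\gamma}\exp\Big(-\frac{4\pi}{t^2\sum_{i+j\le N+1}c_{ij}t^i\varepsilon^j}\Big)\big(1+O(t^N)\big).$$
*The first coefficients are $c_{00}=a_0$, $c_{10}=0$ and*
$$c_{01}=-2\sum_k\frac{\operatorname{Im}\int\overline{W_k}\,k\cdot\nabla W_k}{|k|^4},\qquad c_{02}=\sum_k\Big(\frac{4\|k\cdot\nabla W_k\|_2^2}{|k|^6}-\frac{\|\nabla W_k\|_2^2}{|k|^4}\Big),$$
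$$c_{11}=-\int\langle WA^2\rangle\,dx,\qquad c_{20}=-\frac1{2\pi}\iint\Lambda(x)\log|x-x'|\,\Lambda(x')\,dx\,dx' .$$
*In particular, let $g=1$, $a_1=c_{01}$ and $a_2=c_{02}+c_{11}+c_{20}$. Then, to all orders,*
$$E_1\sim-4\exp\Big(-\frac{4\pi}{a_0\varepsilon^2}+\frac{4\pi a_1}{a_0^2\varepsilon}+\frac{4\pi(a_0a_2-a_1^2)}{a_0^3}-2\gamma\Big)\big(1+b_1\varepsilon+b_2\varepsilon^2+\cdots\big)\tag{2}$$
*for some real $b_j$.*

The term in $1/\varepsilon$ does occur. For $W=w(x)\cos(y_1+x_1)$ with $w$ real, $a_1=-2a_0$.

The next theorem needs neither compact support nor integrability. Let $\omega(x)=\log(e+|x|^2)$. With $\Delta W_k$ taken in the sense of distributions, assume
$$W_k(x)\to0\ \text{ as }|x|\to\infty,\qquad\sum_k\Big(\|W_k\|_\infty+\frac{\|\omega\,\Delta W_k\|_1}{|k|^2}\Big)<\infty.\tag{H}$$
This is weaker than the hypothesis of [1]. It allows $W=(1+|x|^2)^{-p}\cos y_1$ for every $p>0$.

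**Theorem 2 (all eigenvalues).** *Assume (H). There are a constant $C$ and a bounded function $\rho\ge0$, depending only on $W$, with $\rho(\varepsilon)\to0$ as $\varepsilon\to0$, such that the following holds. If $\varepsilon\le1/e$ and*
$$\delta:=C\Big(\varepsilon+\frac{\rho(\varepsilon)}g+g\varepsilon^2|\log\varepsilon|\Big)\le\frac12,$$
*then*
$$\mu_j\big((1+\delta)t^2\big)\le E_j\le\mu_j\big((1-\delta)t^2\big)\qquad\text{for all }j\ge1.\tag{3}$$

There is no additive error in (3), so it controls eigenvalues arbitrarily close to $0$.

The power $\varepsilon^{-2}$ in the range of $g$ cannot be improved. For $g=\kappa\varepsilon^{-2}$ we have $E_1\ge-C\kappa\varepsilon^{-2}$, while one fixed test function gives $\mu_1(t^2/2)\le C-c\kappa^2\varepsilon^{-2}$. So (3) fails for large $\kappa$, even with $\delta=1/2$.

Define
$$\mathcal M=\sup_{R\ge2}\ \log R\int_{|x|>R}\Lambda,\qquad s_*=\sup\{s\ge0:\mu_2(s)=0\}.$$

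**Corollary 3.** *Assume (H). Let $g=g(\varepsilon)\ge1$ satisfy $g\varepsilon^2|\log\varepsilon|\to0$ as $\varepsilon\to0$. Then $E_1<0$ for small $\varepsilon$, and the following hold.*

*(a) If $t\to0$, then $t^2\log|E_1|\to-4\pi/a_0$. The limit is $0$ if $a_0=\infty$.*

*(b) If $\mathcal M=\infty$, then $H$ has infinitely many negative eigenvalues for all small $\varepsilon$.*

*(c) If $\mathcal M<\infty$, then $0<s_*<\infty$. For small $\varepsilon$, $H$ has exactly one negative eigenvalue if $\limsup t^2<s_*$, and at least two if $\liminf t^2>s_*$.*

*(d) If $t\to\infty$ and $\Lambda$ is continuous with compact support, the number of negative eigenvalues is $(1+o(1))\,a_0t^2/(4\pi)$.*

Thus, under (H) and for $g=1$, formula (1) holds whenever $a_0<\infty$, and the bound state is unique for small $\varepsilon$ if and only if $\mathcal M<\infty$.

For example, take $W=(1+|x|^2)^{-1/2}\omega(x)^{-p}\cos y_1$ with $p\ge0$. Then (1) holds for $p>1/2$, and uniqueness holds exactly for $p\ge1$. None of these potentials is integrable.

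Our last result locates the regularity threshold.

**Theorem 4 (one derivative).** *Let $g=1$. Suppose that the $W_k$ are supported in a fixed compact set and that $\sum_k(\|W_k\|_\infty+|k|^{-1}\|\nabla W_k\|_2)<\infty$. There are real numbers*
$$\alpha_\varepsilon=\varepsilon^2a_0-\int V_\varepsilon+o(\varepsilon^2)$$
*such that, for small $\varepsilon$, $H$ has no negative eigenvalue if $\alpha_\varepsilon\le0$ and exactly one if $\alpha_\varepsilon>0$. In the latter case*
$$E_1=-4e^{-2\gamma}e^{-4\pi/\alpha_\varepsilon}(1+o(1)).$$
*Hence the conclusion of Drouot's theorem holds if and only if $\int V_\varepsilon=o(\varepsilon^2)$.*

*Moreover, for $W=w(x)\cos y_1$ with $w$ compactly supported:*

*(i) there is a nonzero Lipschitz $w$ for which $H\ge0$ for all small $\varepsilon$;*

*(ii) there is a nonzero $w\in\bigcap_{\theta<1}C^{1,\theta}$ for which $H\ge0$ along a sequence $\varepsilon\to0$.*

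Every compactly supported $w\in C^{1,1}$ satisfies (H). So $C^{1,1}$ is the exact threshold in the Hölder scale.

**Methods.** Section 2 adapts the rank-one reduction of [5, 6], also used in [1], to potentials that are small only as quadratic forms. Section 3 applies the standard two-scale expansion to each Born term. Theorem 2 starts from a ground state substitution, an idea for oscillating potentials that goes back to Combescure and Ginibre [16]; see also [15]. The main work there is to bound every error by a small multiple of $\int(|\nabla v|^2+t^2\Lambda v^2)$, uniformly for small and large $t$.

Test functions are real-valued, which suffices for min–max arguments. Constants $C$ never depend on $\varepsilon$, $g$ or $k$.

## 2. Potentials that are small as forms

Fix an open disc $B$ and let $X=H^1(B)$. Let $G$ be convolution with $-\frac1{2\pi}\log|x|$. For a real bounded $Q$ vanishing outside $B$, set
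$$[Q]=\sup_{\|u\|_X,\|v\|_X\le1}\Big|\int Quv\Big|,\qquad T_0u=G(Qu)|_B,\qquad\tau_n(Q)=\int Q\,T_0^{n-1}1 .$$

Let $\zeta\in C_c^\infty$ equal $1$ on $B-B$. The distribution $(1-\Delta)(\zeta\log|x|)$ is a finite measure, so convolution with $\zeta\log|x|$ maps $H^{-1}(\mathbb R^2)$ to $H^1(\mathbb R^2)$. Since $\|Qu\|_{H^{-1}}\le[Q]\|u\|_X$, we get
$$\|T_0\|_{X\to X}\le C[Q],\qquad|\tau_n(Q)|\le(C[Q])^n.\tag{4}$$

**Proposition 5.** *There is $\eta_0=\eta_0(B)>0$ such that, if $[Q]\le\eta_0$, the series $\alpha=\alpha(Q)=\sum_{n\ge1}(-1)^n\tau_n(Q)$ converges and the following holds. If $\alpha\le0$, then $-\Delta+Q\ge0$. If $\alpha>0$, then $-\Delta+Q$ has exactly one negative eigenvalue, equal to*
$$-4e^{-2\gamma}e^{-4\pi/\alpha}\big(1+O(e^{-1/\alpha})\big).$$
*The implied constant depends only on $B$.*

*Proof.* Let $\eta=[Q]$ be small. If $\int_Bu=0$, then $\|u\|_X\le C\|\nabla u\|_2$, and so $\int(|\nabla u|^2+Qu^2)\ge0$. Hence there is at most one negative eigenvalue $-\lambda^2$. Also $-\Delta+Q\ge-\eta$, so we need only consider $0<\lambda\le1/2$.

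The operator $(-\Delta+\lambda^2)^{-1}$ is convolution with $G_\lambda(x)=\frac1{2\pi}K_0(\lambda|x|)$. The series of the Bessel function $K_0$ has the form
$$K_0(z)=\log(2/z)-\gamma+z^2\big(f_1(z^2)\log z+f_2(z^2)\big)$$
with $f_1,f_2$ entire. Thus
$$G_\lambda=L-\tfrac1{2\pi}\log|x|+r_\lambda,\qquad L=L(\lambda)=\tfrac1{2\pi}\big(\log(2/\lambda)-\gamma\big)>0 .$$
Since $|x|^2\log|x|\in H^2_{\rm loc}$, the function $r_\lambda\in H^2(B-B)$ depends continuously on $\lambda$ and has norm at most $C\lambda$.

Put $T_\lambda u=T_0u+r_\lambda*(Qu)$ on $B$. Apply the definition of $[Q]$ with $v$ equal to $r_\lambda(x-\cdot)$ and to its first derivatives. This gives $\|T_\lambda-T_0\|_{X\to X}\le C\eta\lambda$, and continuity of $T_\lambda$ in $\lambda$. By (4), $1+T_\lambda$ is invertible, and
$$a(\lambda)=-\int Q\,(1+T_\lambda)^{-1}1$$
is real and continuous on $[0,1/2]$. It satisfies
$$a(0)=\alpha,\qquad |a(\lambda)|\le C\eta,\qquad|a(\lambda)-\alpha|\le C\eta\lambda .$$

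Eigenfunctions are the nonzero solutions of $\psi=-G_\lambda*(Q\psi)$. By restriction to $B$, they correspond bijectively to the nonzero $\psi\in X$ with
$$(1+T_\lambda)\psi=-L\int Q\psi .$$
Such a $\psi$ is a multiple of $(1+T_\lambda)^{-1}1$. So $-\lambda^2$ is an eigenvalue if and only if $L(\lambda)a(\lambda)=1$.

If $\alpha>0$, this equation has a root, because $La\to\infty$ as $\lambda\to0$ and $La<1$ at $\lambda=1/2$.

Conversely, a root satisfies $L\alpha=1+O(\eta\lambda L)$. Since $\lambda L$ is bounded, this forces $\alpha>0$ and
$$1/\alpha=L+O(\lambda L^2)=L+O(1).$$
Finally $\lambda=2e^{-\gamma}e^{-2\pi L}$, so $\lambda L^2\le Ce^{-L}\le Ce^{-1/\alpha}$. Substituting $L=1/\alpha+O(e^{-1/\alpha})$ into $\lambda^2=4e^{-2\gamma}e^{-4\pi L}$ gives the formula. ∎

Suppose now that each $W_k$ has compact support in $B$. One integration by parts, Hölder's inequality and the embedding $H^1(B)\subset L^4(B)$ give
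$$\Big|\int e^{ik\cdot x/\varepsilon}W_kuv\Big|\le\frac\varepsilon{|k|}\|\nabla(W_kuv)\|_1\le\frac{C\varepsilon}{|k|}\|\nabla W_k\|_2\|u\|_X\|v\|_X .$$
Here we also used $\|W_k\|_4\le C\|\nabla W_k\|_2$. Therefore
$$[V_\varepsilon]\le C(B)\,\varepsilon\|W\|_*,\qquad\|W\|_*:=\sum_k|k|^{-1}\|\nabla W_k\|_2.\tag{5}$$

## 3. Proofs of Theorems 1 and 4

### Proof of Theorem 1

Choose $B$ with $W\in C_c^\infty(B\times\mathbb T^2)$. Write $f^\varepsilon(x)=f(x,x/\varepsilon)$, $Tu=G(V_\varepsilon u)$ and $\tau_n=\tau_n(V_\varepsilon)$.

**Step 1: $G$ preserves two-scale expansions.** Let $\mathcal A$ multiply the $k$-th Fourier coefficient in $y$ by $|k|^{-2}$ for $k\neq0$, and annihilate the mean. For $f\in C_c^\infty(B\times\mathbb T^2)$ define
$$f_{-1}=0,\qquad f_0=\mathcal Af,\qquad f_j=\mathcal A\big(2\nabla_x\cdot\nabla_yf_{j-1}+\Delta_xf_{j-2}\big)\quad(j\ge1).$$
By the chain rule,
$$-\Delta\sum_{j=0}^{M-1}\varepsilon^{j+2}f_j^\varepsilon=f^\varepsilon-\langle f\rangle+O(\varepsilon^M),$$
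where the remainder is uniform and supported in $B$. Integrate this identity, and also apply $G$ to it. Since $G(-\Delta u)=u$ for $u\in C_c^\infty$, we obtain for every $M$
$$\int f^\varepsilon=\int\langle f\rangle+O(\varepsilon^M),\qquad Gf^\varepsilon=G\langle f\rangle+\sum_{j=0}^{M-1}\varepsilon^{j+2}f_j^\varepsilon+O_{L^\infty(B)}(\varepsilon^M).\tag{6}$$

**Step 2: expansion of $\alpha$.** The operator $T$ is bounded on $L^\infty(B)$ uniformly in $\varepsilon$. By (6) and induction on $n$, each $T^n1$ has an asymptotic expansion $\sum_j\varepsilon^ju_{n,j}^\varepsilon$ in $L^\infty(B)$, with $u_{n,j}\in C^\infty(\mathbb R^2\times\mathbb T^2)$. By (6) again,
$$\tau_n\sim\sum_{j\ge0}\tau_{n,j}\varepsilon^j,\qquad\tau_1=O(\varepsilon^\infty).$$
By (4) and (5), $|\tau_n|\le(C\varepsilon)^n$. This forces $\tau_{n,j}=0$ for $j<n$. Set
$$c_{ij}=(-1)^i\,\tau_{i+2,\,i+2+j}.$$

We have $[gV_\varepsilon]\le Ct$ and $\alpha(gV_\varepsilon)=\sum_n(-t)^n\varepsilon^{-n}\tau_n$. The terms with $n>N+3$ sum to $O(t^{N+4})$. Expanding the others and using $\varepsilon\le t$ gives
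$$\alpha(gV_\varepsilon)=t^2\Big(\sum_{i+j\le N+1}c_{ij}t^i\varepsilon^j+O(t^{N+2})\Big).\tag{7}$$

**Step 3: the coefficients.** For $f=W$, the $k$-th Fourier coefficients of $f_0,f_1,f_2$ are
$$\frac{W_k}{|k|^2},\qquad\frac{2ik\cdot\nabla W_k}{|k|^4},\qquad-\frac{4(k\cdot\nabla)^2W_k}{|k|^6}+\frac{\Delta W_k}{|k|^4}.$$
Multiply by $\overline{W_k}$, integrate and sum over $k$. The integral $\int\overline{W_k}\,k\cdot\nabla W_k$ is purely imaginary. With the constants as written in Theorem 1, we get
$$\tau_2=\varepsilon^2a_0+\varepsilon^3c_{01}+\varepsilon^4c_{02}+O(\varepsilon^5).\tag{8}$$
Next, $T1=\varepsilon^2A^\varepsilon+O(\varepsilon^3)$ and $\langle WA\rangle=\Lambda$. The symmetry of $G$ and (6) give
$$\tau_3=\int V_\varepsilon(T1)^2=\varepsilon^4\int\langle WA^2\rangle+O(\varepsilon^5),$$
$$\tau_4=\int(V_\varepsilon T1)\,G(V_\varepsilon T1)=\varepsilon^4\int\Lambda\,G\Lambda+O(\varepsilon^5).$$
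These give the stated values of $c_{10}$, $c_{11}$ and $c_{20}$.

Since $a_0>0$, the quantity (7) is comparable to $t^2$ and positive for small $t$. Dropping its remainder changes $1/\alpha$ by $O(t^N)$. Proposition 5 now gives the first formula of the theorem. Setting $t=\varepsilon$ and expanding the reciprocal gives (2). ∎

### Proof of Theorem 4

Choose $B$ containing the common support, and put $\alpha_\varepsilon=\alpha(V_\varepsilon)$. By (4) and (5),
$$\alpha_\varepsilon=-\int V_\varepsilon+\tau_2(V_\varepsilon)+O(\varepsilon^3),\qquad\alpha_\varepsilon=O(\varepsilon).$$
Bilinearity and (4) give
$$|\tau_2(Q)-\tau_2(Q')|\le C([Q]+[Q'])[Q-Q'].$$
So by (5), the maps $W\mapsto\varepsilon^{-2}\tau_2(V_\varepsilon)$ are Lipschitz on $\|\cdot\|_*$-bounded sets, uniformly in $\varepsilon$. The map $W\mapsto a_0$ is also continuous for this norm, by Poincaré's inequality.

Truncating the Fourier series and mollifying approximates $W$ in $\|\cdot\|_*$ by elements of $C_c^\infty(B\times\mathbb T^2)$. For these, (8) holds. Hence $\varepsilon^{-2}\tau_2(V_\varepsilon)\to a_0$, and Proposition 5 gives the formula for $E_1$. It follows that a negative eigenvalue exists for all small $\varepsilon$ and satisfies (1) exactly when $\alpha_\varepsilon/\varepsilon^2\to a_0$, that is, when $\int V_\varepsilon=o(\varepsilon^2)$.

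For the examples, fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Let $I=\int\zeta$. For $W=w\cos y_1$ we have $a_0=\frac12\int w^2$.

(i) Take $w=-|x_1|\zeta(x_1)\zeta(x_2)$. Then $a_0\le I/3$. The second derivative of $-|s|\zeta(s)$ is $-2\delta_0$ plus a function in $C_c^\infty$. Two integrations by parts give $\int V_\varepsilon=2I\varepsilon^2+O(\varepsilon^\infty)$. So $\alpha_\varepsilon<0$ for all small $\varepsilon$.

(ii) Take
$$w=\zeta(x_1)\zeta(x_2)\sum_{n\ge1}n4^{-n}\cos(2^nx_1).$$
The series converges in $C^{1,\theta}$ for every $\theta<1$. Let $\varepsilon=2^{-m}$. All nonzero frequencies $2^n\pm2^m$ have modulus at least $2^{m-1}$, and the Fourier transform of $\zeta$ decays rapidly. Hence $\int V_\varepsilon=\frac12I^2m\varepsilon^2+O(\varepsilon^\infty)$, and $\alpha_\varepsilon<0$ for large $m$. ∎

## 4. Proof of Theorem 2

We repeatedly use $\omega(x+hz)\le2\omega(x)\omega(z)$ for $|h|\le1$.

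### 4.1 Two inequalities

**Lemma 6.** *If $f\in L^\infty$ and $\omega\Delta f\in L^1$, then*
$$\int\omega|\nabla f|^2\le C\|f\|_\infty\big(\|f\|_\infty+\|\omega\Delta f\|_1\big).$$
*Consequently, (H) implies*
$$\sum_k|k|^{-1}\|\omega^{1/2}\nabla W_k\|_2<\infty.\tag{9}$$

*Proof.* Mollifying $f$ increases the right side by at most a constant factor. By weak lower semicontinuity we may therefore assume that $f$ is smooth.

Let $\theta\in C_c^\infty(-2,2)$ satisfy $0\le\theta\le1$ and $\theta=1$ on $[0,1]$. For $M\ge1$ put $\omega_M=\omega\,\theta(\omega/M)$. Then
$$|\Delta\omega_M|\le C|\Delta\omega|+CM^{-1}|\nabla\omega|^2\mathbf 1_{\{\omega\le2M\}} .$$
We have $\Delta\omega=4e(e+|x|^2)^{-2}$ and $|\nabla\omega|^2\le4(e+|x|^2)^{-1}$. So $\|\Delta\omega_M\|_1\le C$ uniformly in $M$. Now let $M\to\infty$ in
$$\int\omega_M|\nabla f|^2=\frac12\int|f|^2\Delta\omega_M-\operatorname{Re}\int\omega_M\bar f\,\Delta f,$$
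using Fatou's lemma. This proves the inequality.

By the arithmetic–geometric mean inequality, the $k$-th term of (9) is then at most $C(\|W_k\|_\infty+|k|^{-2}\|\omega\Delta W_k\|_1)$. ∎

For $v\in H^1(\mathbb R^2)$ let $m(v)=(e^\Delta v)(0)$, a Gaussian average of $v$. Note that $|m(v)|\le C\|v\|_2$.

**Lemma 7.** *For bounded $P\ge0$, $0<h\le1$ and $v\in H^1(\mathbb R^2)$,*
$$\int P\,|v-m(v)|^2\le C\Big(\|\omega P\|_1+|\log h|\,\|P\|_1+h^2\|P\|_\infty\Big)\|\nabla v\|_2^2 .$$

*Proof.* Let $v_h=e^{h^2\Delta}v$. Since $1-e^{-r^2}\le r$, Plancherel's theorem gives $\|v-v_h\|_2\le h\|\nabla v\|_2$. Fourier inversion and Cauchy–Schwarz give
$$|v_h(x)-m(v)|^2\le C\|\nabla v\|_2^2\int\big|e^{ix\cdot\xi-h^2|\xi|^2}-e^{-|\xi|^2}\big|^2\frac{d\xi}{|\xi|^2}.$$
For $|\xi|\le(1+|x|)^{-1}$, bound the modulus of the difference by $C(1+|x|)|\xi|$. Elsewhere bound it by $2e^{-h^2|\xi|^2}$. The integral is then at most $C(\omega(x)+|\log h|)$. Conclude with $|v-m(v)|^2\le2|v-v_h|^2+2|v_h-m(v)|^2$. ∎

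Put
$$\ell=|\log\varepsilon|\ge1,\qquad\mathcal N(v)^2=\|\nabla v\|_2^2+t^2\int\Lambda v^2 .$$
Fix a bounded set $S$ of positive measure on which $\Lambda$ is bounded below by a positive constant. Lemma 7 with $P=\mathbf 1_S$ and $h=1$ gives
$$m(v)^2\le C\Big(\|\nabla v\|_2^2+\int\Lambda v^2\Big)\le C(1+t^{-2})\,\mathcal N(v)^2 .$$
Combining this with Lemma 7 for $h=\varepsilon$, we obtain for every bounded $P\ge0$
$$\int Pv^2\le C\Big((t^{-2}+\ell)\|\omega P\|_1+\varepsilon^2\|P\|_\infty\Big)\mathcal N(v)^2.\tag{10}$$

### 4.2 A corrector

Fix a real, even $\chi\in C_c^\infty(\{|\xi|<1/2\})$ equal to $1$ near $0$. Put
$$D=-i\nabla,\qquad e_k(x)=e^{ik\cdot x/\varepsilon},\qquad h_k=\frac\varepsilon{|k|},\qquad\nu_k=\frac k{|k|},$$
$$p_k(\xi)=\frac{\chi(\xi)}{|\nu_k+\xi|^2},\qquad q_k(\xi)=(\nu_k+\xi)p_k(\xi).$$
These symbols form a bounded set in $C_c^\infty$, so their convolution kernels form a bounded set in the Schwartz space. Define
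$$\Phi=-\sum_kh_k^2\,e_k\,p_k(h_kD)W_k .$$
The terms with indices $k$ and $-k$ are complex conjugates, so $\Phi$ is real.

We have $D(e_kf)=h_k^{-1}e_k(\nu_k+h_kD)f$. As $\sum\|W_k\|_\infty<\infty$, the series converges uniformly together with its derivatives of order at most two. Moreover
$$\varepsilon^{-1}\nabla\Phi=-i\sum_k|k|^{-1}e_k\,q_k(h_kD)W_k,\qquad U:=V_\varepsilon-\Delta\Phi=\sum_ke_k\big(1-\chi(h_kD)\big)W_k,$$
and
$$\|\Phi\|_\infty\le C\varepsilon^2,\qquad\|\nabla\Phi\|_\infty\le C\varepsilon,\qquad\|U\|_\infty\le C.\tag{11}$$

**Lemma 8.** *The function $\rho(\varepsilon):=\varepsilon^{-2}\|\omega U\|_1$ is bounded and tends to $0$ as $\varepsilon\to0$.*

*Proof.* Let $J$ be the convolution kernel with symbol $-(1-\chi(\xi))/|\xi|^2$. This symbol and all its derivatives lie in $L^2$. So $(1+|x|)^nJ\in L^2$ for all $n$, and hence $\omega J\in L^1$. The symbol vanishes at $0$, so $\int J=0$. Therefore
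$$\big(1-\chi(hD)\big)W_k(x)=h^2\int J(z)\big(\Delta W_k(x-hz)-\Delta W_k(x)\big)\,dz .$$
For $h\le1$, the norm of this integral in $L^1(\omega\,dx)$ is at most $C\|\omega\Delta W_k\|_1$. It tends to $0$ as $h\to0$, by continuity of translations and dominated convergence. Take $h=h_k$ and sum over $k$, using (H) and dominated convergence once more. ∎

**Lemma 9.** *There is a function $Z\ge0$ with $\|Z\|_\infty\le C$ and $\|\omega Z^2\|_1\le C\varepsilon^2$ such that, for all $v\in H^1(\mathbb R^2)$,*
$$\Big|\,\|\varepsilon^{-1}v\nabla\Phi\|_2-\|\Lambda^{1/2}v\|_2\Big|\le2\|Zv\|_2+C\varepsilon\|\nabla v\|_2 .$$

*Proof.* Tile the plane by squares of side $2\pi\varepsilon$ parallel to the axes. Let $\Pi$ replace a function by its average on each square. Set
$$F=-i\sum_k|k|^{-1}\nu_k\,e_k\,\Pi W_k,\qquad\Gamma=\Big(\sum_k|k|^{-2}|\Pi W_k|^2\Big)^{1/2},$$
$$Z=|\varepsilon^{-1}\nabla\Phi-F|+|\Lambda^{1/2}-\Gamma| .$$
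All three functions are bounded uniformly in $\varepsilon$. Since $q_k(0)=\nu_k$,
$$Z\le\sum_k|k|^{-1}\Big(\big|(q_k(h_kD)-q_k(0))W_k\big|+2|W_k-\Pi W_k|\Big).$$

Write $f(x-hz)-f(x)=-h\int_0^1z\cdot\nabla f(x-shz)\,ds$, integrate against the kernel of $q_k$, and use Minkowski's inequality. This gives
$$\|\omega^{1/2}(q_k(h_kD)-q_k(0))f\|_2\le Ch_k\|\omega^{1/2}\nabla f\|_2 .$$
The weight $\omega$ varies by a bounded factor on each square, so Poincaré's inequality gives
$$\|\omega^{1/2}(f-\Pi f)\|_2\le C\varepsilon\|\omega^{1/2}\nabla f\|_2 .$$
By (9), these two estimates yield $\|\omega^{1/2}Z\|_2\le C\varepsilon$.

The $e_k$ are orthonormal for the normalized measure on each square. Hence $\Pi(|F|^2)=\Gamma^2$, and so $\|F\,\Pi v\|_2=\|\Gamma\,\Pi v\|_2$. It follows that
$$\big|\,\|Fv\|_2-\|\Gamma v\|_2\big|\le C\|v-\Pi v\|_2\le C\varepsilon\|\nabla v\|_2 .$$
The triangle inequality completes the proof. ∎

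### 4.3 Comparison of the quadratic forms

Let $\eta=\varepsilon+\rho(\varepsilon)/g+g\varepsilon^2\ell$. By choosing the constant in Theorem 2 large, we may assume that $\eta$ is small.

Put $\phi=g\Phi$. By (11), the map $v\mapsto u=e^\phi v$ is a bijection of $H^1(\mathbb R^2)$, and $e^{2\phi}=1+O(\eta)$. Integration by parts gives
$$\mathfrak q[u]:=\int\big(|\nabla u|^2+gV_\varepsilon u^2\big)=\int e^{2\phi}\Big(|\nabla v|^2+gUv^2-|\nabla\phi|^2v^2\Big).\tag{12}$$

Apply (10) to $P=g|U|$. By Lemma 8 and (11),
$$g\int|U|v^2\le C\big((t^{-2}+\ell)g\varepsilon^2\rho+g\varepsilon^2\big)\mathcal N(v)^2\le C\eta\,\mathcal N(v)^2 .$$

Next apply (10) to $P=t^2Z^2$. Since $t\varepsilon=g\varepsilon^2$,
$$t^2\|Zv\|_2^2\le C(\varepsilon^2+t^2\varepsilon^2\ell)\,\mathcal N(v)^2\le C\eta^2\mathcal N(v)^2 .$$
Lemma 9, multiplied by $t$, now gives $\big|\|v\nabla\phi\|_2-t\|\Lambda^{1/2}v\|_2\big|\le C\eta\,\mathcal N(v)$. As $t\|\Lambda^{1/2}v\|_2\le\mathcal N(v)$, we conclude that
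$$\Big|\int\big(|\nabla\phi|^2-t^2\Lambda\big)v^2\Big|\le C\eta\,\mathcal N(v)^2 .$$

Let $\mathfrak h_s[v]=\int(|\nabla v|^2-s\Lambda v^2)$. Inserting these bounds in (12), we find $\sigma=C\eta\le1/2$ such that
$$\big|\mathfrak q[u]-\mathfrak h_{t^2}[v]\big|\le\sigma\mathcal N(v)^2,\qquad\big|\|u\|_2^2-\|v\|_2^2\big|\le\sigma\|v\|_2^2 .$$
Set $s_\pm=t^2(1\pm\sigma)/(1\mp\sigma)$. Then, for every $\lambda\ge0$,
$$(1-\sigma)\big(\mathfrak h_{s_+}[v]+\lambda^2\|v\|_2^2\big)\le\mathfrak q[u]+\lambda^2\|u\|_2^2\le(1+\sigma)\big(\mathfrak h_{s_-}[v]+\lambda^2\|v\|_2^2\big).$$

The number of eigenvalues below $-\lambda^2$ is the maximal dimension of a subspace on which the corresponding form is negative definite. Hence $\mu_j(s_+)\le E_j\le\mu_j(s_-)$ for all $j$. Finally $|s_\pm/t^2-1|\le4\sigma$, and $\mu_j$ is nonincreasing. This proves (3) with $\delta\ge4\sigma$. ∎

## 5. Proof of Corollary 3

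Under the hypotheses, $\delta\to0$ in (3). It therefore suffices to prove the corresponding facts for $-\Delta-s\Lambda$, where $\Lambda\ge0$ is bounded, nonzero and tends to $0$ at infinity. These facts are of a classical kind; compare [5, 7, 8] for (a), and the Hardy criterion [17] for (b) and (c). We prove them in the form needed here.

**Existence and (a).** Let $0<b<a_0$ and choose $r$ with $b':=\int_{|x|<r}\Lambda>b$. Put $R=re^{2\pi/(sb)}$. Let $v$ equal $1$ for $|x|\le r$, vanish for $|x|\ge R$, and be affine in $\log|x|$ in between. Then $\|\nabla v\|_2^2=sb$, so
$$\mu_1(s)\le-\frac{s(b'-b)}{\pi R^2}<0\qquad\text{for every }s>0 .$$
Letting $s\to0$ and then $b\uparrow a_0$ gives $\liminf s\log|\mu_1(s)|\ge-4\pi/a_0$.

If $a_0=\infty$, the matching upper bound follows from $|\mu_1(s)|\le s\|\Lambda\|_\infty$.

If $a_0<\infty$, write $\mu_1(s)=-\lambda^2$. The eigenfunction lies in $H^2\subset L^\infty$ and satisfies $\psi=sG_\lambda*(\Lambda\psi)$. We also have $0<K_0(\lambda|x|)\le\log^+(1/\lambda)+\log^+(1/|x|)+C$. Therefore
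$$1\le s\|G_\lambda*\Lambda\|_\infty\le s\Big(\frac{a_0}{2\pi}\log^+\frac1\lambda+C\Big).$$
Hence $\limsup s\log|\mu_1(s)|\le-4\pi/a_0$.

**(b).** Fix $s>0$. If $\mathcal M=\infty$, there are arbitrarily large $R$, and $R'>R$, with
$$s\int_{R<|x|<R'}\Lambda>\frac{6\pi}{\log R}.$$
Let $v$ equal $1$ on $R\le|x|\le R'$, vanish outside $\sqrt R\le|x|\le R'^2$, and be affine in $\log|x|$ on the two remaining annuli. Then $\|\nabla v\|_2^2\le6\pi/\log R$, so $\mathfrak h_s[v]<0$. We can choose infinitely many such functions with disjoint supports. Thus $\mu_j(s)<0$ for all $j$.

**(c).** For large $s$, the form $\mathfrak h_s$ is negative on a fixed two-dimensional space on which $\int\Lambda v^2$ is positive definite. So $s_*<\infty$. By monotonicity, $\mu_2(s)=0$ for $s<s_*$ and $\mu_2(s)<0$ for $s>s_*$. It remains to prove $s_*>0$.

Let $\Omega_0=\{|x|<2\}$, and $\Omega_n=\{2^n\le|x|<2^{n+1}\}$ for $n\ge1$. Put $M_n=\int_{\Omega_n}\Lambda$, and let $v_n$ be the mean of $v\in H^1(\mathbb R^2)$ on $\Omega_n$. The hypothesis $\mathcal M<\infty$ gives
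$$\sum_{j\ge n}M_j\le C/n\qquad(n\ge1).\tag{13}$$

For $n\ge1$, the function $v(2^n\cdot)-v_n$ on $\{1<|x|<2\}$ has an extension $f\in H^1(\mathbb R^2)$ with $\|f\|_{H^1}\le C\|\nabla v\|_{L^2(\Omega_n)}$. Apply Lemma 7 to $f$ with
$$h=2^{-n},\qquad P=4^n\Lambda(2^n\cdot)\mathbf 1_{\{1<|x|<2\}} .$$
Using $|m(f)|\le C\|f\|_2$ and (13), we obtain
$$\int_{\Omega_n}\Lambda|v-v_n|^2\le C\big(nM_n+\|\Lambda\|_\infty\big)\int_{\Omega_n}|\nabla v|^2\le C\int_{\Omega_n}|\nabla v|^2.\tag{14}$$
For $n=0$, the final bound in (14) follows from Poincaré's inequality.

Suppose now that $v_0=0$. Put $d_n=|v_n-v_{n-1}|$, $S_0=0$ and $S_n=d_1+\dots+d_n$, so that $|v_n|\le S_n$. Poincaré's inequality on $\Omega_{n-1}\cup\Omega_n$ and scaling give $\sum d_n^2\le C\|\nabla v\|_2^2$. By (13) and the discrete Hardy inequality $\sum(S_n/n)^2\le4\sum d_n^2$,
$$\sum_{n\ge1}M_nv_n^2\le\sum_{n\ge1}(S_n^2-S_{n-1}^2)\sum_{j\ge n}M_j\le C\sum_{n\ge1}\frac{S_n^2-S_{n-1}^2}{n}=C\sum_{n\ge1}\frac{S_n^2}{n(n+1)}\le C\|\nabla v\|_2^2 .$$
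Together with (14), this shows $\int\Lambda v^2\le C\|\nabla v\|_2^2$ on a subspace of codimension one. Hence $s_*\ge1/C$.

**(d).** For continuous, compactly supported $\Lambda\ge0$ on $\mathbb R^2$, the Weyl law [18, Theorem XIII.79] states that $-\Delta-s\Lambda$ has $(1+o(1))\frac s{4\pi}\int\Lambda$ negative eigenvalues as $s\to\infty$. Apply it with $s=(1\pm\delta)t^2$. ∎
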